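\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sG}{\mathsf G}

\title{Sharp conditions for large deviations of slow--fast stochastic reaction--diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a fully coupled slow--fast system of stochastic reaction--diffusion equations with slow noise of size $\sqrt\ve$ and fast time scale $\delta^2$, and we determine how far the large deviation principle of Hu, Salins and Spiliopoulos extends. The space dimension is arbitrary, and the slow noise may be degenerate and depend on the fast variable. First, we let all coefficients grow in the fast variable, up to linear growth, and find the exact separation of scales that is required. It is a power law with an explicit exponent for sublinear fast noise, and it is $\ve\ln(1/\delta)\to\infty$ for linear fast noise of small slope and unbounded slow coefficients. Second, we find the exact stability threshold. The principle holds when a mean-square stability constant of the fast equation is at most one, and it can fail for every larger value. Third, we show that no contraction at all is needed when the fast noise is nondegenerate, so that bistable fast reactions are allowed.
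\end{abstract}

\section{Introduction}

Let $D\subset\mathbb R^d$, $d\ge1$, be a smooth bounded domain, and let $\ve$ and $\delta=\delta(\ve)$ be small positive parameters. We are concerned with the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^{\ve}&=[A_1X^{\ve}+b_1(x,X^{\ve},Y^{\ve})]\,dt+\sqrt\ve\,\sigma_1(x,X^{\ve},Y^{\ve})\,Q_1dW,\\
dY^{\ve}&=\frac1{\delta^2}[A_2Y^{\ve}+b_2(x,X^{\ve},Y^{\ve})]\,dt+\frac1\delta\,\sigma_2(x,X^{\ve},Y^{\ve})\,Q_2dW,
\end{aligned}\right.
\end{equation}
with initial data $X_0,Y_0\in H=L^2(D)$. The $A_i$ are elliptic operators with boundary conditions, $W$ is a cylindrical Wiener process, and the coefficients are Lipschitz. The two noises may be correlated.

The averaging principle for the slow motion $X^\ve$ is due to Cerrai \cite{Cerrai}. Hu, Salins and Spiliopoulos \cite[Theorem 3.4]{HSS} proved a large deviation principle (LDP) for $X^\ve$ when $\delta/\sqrt\ve\to0$. In their action functional the fast variable is distributed according to the invariant measure $\mu^X$ of the fast equation with frozen slow variable $X$. Their theorem has three structural restrictions.
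\begin{enumerate}
\item[(R1)] $\sigma_2$ is bounded in $Y$, and $b_1,\sigma_1$ grow sublinearly in $Y$, with an exponent limited by the roughness of the noise.
\item[(R2)] The fast equation is a strict contraction in mean square. In particular, the constant $\fL$ of \eqref{defL} below is less than one.
\item[(R3)] Either $\sigma_1$ does not depend on $Y$, or $d=1$, the slow noise is white and $\sigma_1^2$ is bounded above and below. The general case is left open in \cite[Section 6.1]{HSS}.
\end{enumerate}
We ask what this LDP really requires. Restriction (R3) can simply be deleted. Behind each of the other two lies a threshold, which we compute.

Suppose that $b_1,\sigma_1,\sigma_2$ grow in $Y$ with exponents $\zeta_b,\zeta_\sigma\le1$ and $\nu<1$. Let $a_1\in(0,1)$ measure the roughness of the slow noise, with $a_1=1/2$ for space--time white noise. We prove the LDP for $\delta=o(\ve^\kappa)$, where
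\begin{equation}\label{kappa}
\kappa=\max\left\{\frac12,\ \frac{\zeta_b}{4(1-\nu)},\ \frac{\zeta_\sigma}{2(1-\nu)},\ \frac{\zeta_\sigma+\nu-1}{2(1-\nu)(1-a_1)}\right\},
\end{equation}
and we show that for every choice of the exponents no weaker condition suffices. The formula reflects the fact that an excursion of $Y^\ve$ of height $M=\ve^{-1/(2(1-\nu))}$ and duration $\delta^2$ can have probability $e^{-O(1/\ve)}$. Such an excursion displaces $X^\ve$ by $\delta^2M^{\zeta_b}$ through the drift, by $\delta M^{\zeta_\sigma}$ through a large deviation of the slow noise, and by $\sqrt\ve M^{\zeta_\sigma}\delta^{1-a_1}$ through the typical fluctuations of its high modes. The last effect has no finite-dimensional counterpart. We also find the exact condition at the endpoint $\nu=1$, for a small slope at infinity.

As for (R2), the LDP holds for every $\sigma_1$ when $\fL\le1$. For each value $\fL>1$ there is an exponentially mixing system for which it fails, however small $\delta$ is. This failure requires degeneracy. In the two cases of (R3) no bound on $\fL$ is needed, and if the fast noise is nondegenerate, dissipativity at infinity is enough for every $\sigma_1$.

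Like \cite{HSS}, we use the weak convergence method \cite{BD,DE}. There are two main new steps. The first is a pathwise bound of the controlled fast motion by the \emph{sum} of an explicit functional of the control and a process with bounded moments. It isolates the excursions with no loss in the exponents. The second concerns the lower bound. Instead of regularizing an optimal control, we build a feedback that is chosen afresh at each value of the slow variable, in the spirit of Filippov's theorem on differential inclusions \cite{Fil}. This avoids inverting the averaged covariance. It only requires that the norms in $L^2(\mu^X)$ of Lipschitz functions have modulus of continuity $z\sqrt{\ln(1/z)}$ in $X$.

Large deviations for slow--fast stochastic PDEs go back to \cite{WRD}. After \cite{HSS}, the slow equation was generalized to Burgers and locally monotone equations in \cite{SWXY,HLL,HLY}, with slow noise independent of the fast variable and a strictly contractive fast equation. Moderate deviations for $d=1$ and additive fast noise are treated in \cite{GSS}. For finite dimensions see \cite{DS,Puh,HLY2}, and see \cite{BDG} for degenerate slow noise with a finite-state fast process. The dominance of one excursion is a known phenomenon for time averages of unbounded functions of a diffusion \cite{NT,BBLZ}.

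Section \ref{S2} contains the hypotheses and Section \ref{S3} the results. Section \ref{S4} treats the controlled system, Section \ref{S5} proves the LDP, and Section \ref{S6} gives the counterexamples. The frozen fast equation is studied in Appendix \ref{SA}.

\section{Set up: notation and hypotheses}\label{S2}

We fix $T>0$ and take $\ve,\delta\le1$. The process $W$ is cylindrical on a separable Hilbert space $U$. For $X,Y\in H$, $b_i(X,Y)$ and $\sigma_i(X,Y)$ denote the functions $b_i(\cdot,X(\cdot),Y(\cdot))$ and $\sigma_i(\cdot,X(\cdot),Y(\cdot))$. For a function $g$ on $D$, $gQ_i$ is the operator $u\mapsto g\cdot Q_iu$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ or $L^p(\Omega;H)$, and $*$ for convolution in time on $[0,\infty)$. Constants $C,c>0$ may change from line to line and do not depend on $\ve$.

\begin{hypothesis}\label{H1}
For $i=1,2$, $A_i$ is self-adjoint on $H$ and $A_i\le-\lambda<0$. The semigroup $S_i(t)=e^{tA_i}$ has a kernel with $0\le p_i(t,x,y)\le Ct^{-d/2}$ and $\int_Dp_i(t,x,y)dy\le C$ for $t\le1$. The operator $Q_i$ is bounded from $U$ to $L^{q_i}(D)$, where $2\le q_i<\infty$ and $a_i:=d/q_i<1$.
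\end{hypothesis}

\begin{hypothesis}\label{H2}
The functions $b_i,\sigma_i$ are measurable, and Lipschitz in $(X,Y)\in\mathbb R^2$ uniformly in $x$. For some $\zeta_b,\zeta_\sigma,\nu\in[0,1]$, $0\le\ell<\lambda$ and $\ell'\ge0$,
\begin{align*}
|b_1|&\le C(1+|X|+|Y|^{\zeta_b}),& |\sigma_1|&\le C(1+|X|+|Y|^{\zeta_\sigma}),\\
|b_2|&\le C(1+|X|)+\ell|Y|,& |\sigma_2|&\le C(1+|X|)+\ell'|Y|^\nu .
\end{align*}
If $\nu=1$ we require $\ell'\le\ell_0$. Here $\ell_0>0$ depends only on $\ell$ and the data of Hypothesis \ref{H1}, and is fixed in the proofs of Proposition \ref{P:exc} and Lemma \ref{L:frozen}.
\end{hypothesis}

\begin{hypothesis}\label{H3}
If $\nu<1$, then $\delta=o(\ve^\kappa)$ with $\kappa$ given by \eqref{kappa}. If $\nu=1$ and $\zeta_b+\zeta_\sigma>0$, then $\ve\ln(1/\delta)\to\infty$. If $\nu=1$ and $\zeta_b=\zeta_\sigma=0$, then $\delta=o(\sqrt\ve)$.
\end{hypothesis}

For $X,Y\in H$ let $Y^{X,Y}$ solve the frozen equation
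\begin{equation}\label{frozen}
dy=[A_2y+b_2(X,y)]\,dt+\sigma_2(X,y)Q_2dW,\qquad y(0)=Y,
\end{equation}
and let $P^X_t$ be its transition semigroup. Let $L_b$ and $L_\sigma$ be the Lipschitz constants of $b_2$ and $\sigma_2$ in $Y$, and put
\begin{equation}\label{defL}
\fL=\frac{L_b}\lambda+L_\sigma\Big(\int_0^\infty k_0(t)\,dt\Big)^{1/2},\qquad k_0(t)=\sup_{|g|_H\le1}\|S_2(t)gQ_2\|_{\HS}^2 .
\end{equation}
The integral is finite by Lemma \ref{L:kernel} below.

\begin{hypothesis}\label{H4}
At least one of the following holds, where $c_0,c_1$ are positive constants.
\begin{enumerate}
\item[(a)] $L_b<\lambda$ and $\fL\le1$.
\item[(b)] $c_0\le\sigma_2\le c_1$, and the range of $Q_2$ is dense in $H$.
\item[(c)] $L_b<\lambda$, and $\sigma_1$ does not depend on $Y$.
\item[(d)] $d=1$, $Q_1Q_1^*=I$ on $H$, $c_0\le\sigma_1^2\le c_1$, and \eqref{frozen} has at most one invariant measure for each $X$.
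\end{enumerate}
\end{hypothesis}

In each case \eqref{frozen} has exactly one invariant measure $\mu^X$; see Appendix \ref{SA}. The condition $L_b<\lambda$ alone implies this. Case (b) includes $b_2=X+\Lambda\tanh Y$ with $\Lambda$ arbitrarily large.

\begin{remark}\label{R:compare}
The setting of \cite{HSS} is contained in ours. The kernel bounds express the maximum principle and ultracontractivity, which are classical for the elliptic operators used there (see \cite{Davies} and \cite[Section 2]{GSS}). For $d=1$ their $Q_i$ are bounded into $H$, so $q_i=2$ is admissible. For $d\ge2$ they take $Qu=\sum_k\lambda_ku_ke_k$, where $Ae_k=-\alpha_ke_k$ and
\[
\sum_k\lambda_k^\rho|e_k|_{L^\infty}^2<\infty,\qquad \sum_k\alpha_k^{-\beta}|e_k|_{L^\infty}^2<\infty,\qquad \beta(\rho-2)/\rho<1 .
\]
The function $\sum_k\lambda_k^{z\rho/2}u_ke_k$ is bounded in $L^2$ for $\Re z=0$ and in $L^\infty$ for $\Re z=1$. Complex interpolation gives $Q:U\to L^q$ with $q=2\rho/(\rho-2)$. Weyl's law forces $\beta>d/2$, so $d/q<1$.

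Their Hypothesis 2 gives $\nu=0$ and $L_b<\lambda$. It also gives $\fL<1$, because their constant is obtained from \eqref{defL} by replacing $k_0$ with the upper bound \cite[(3.5)]{Cerrai}. Finally, $\nu=0$ gives $\kappa=1/2$ even for $\zeta_b=\zeta_\sigma=1$. Thus a special case of Theorem \ref{T:LDP} is that their Hypotheses 3 and 4 can both be replaced by linear growth.
\end{remark}

By Hypothesis \ref{H1} and interpolation,
\begin{equation}\label{LpLq}
|S_i(t)g|_{L^{p_2}}\le C(t\wedge1)^{-\frac d2(\frac1{p_1}-\frac1{p_2})}e^{-\lambda t}|g|_{L^{p_1}},\qquad1\le p_1\le p_2\le\infty .
\end{equation}
Each $A_i$ has compact resolvent and bounded eigenfunctions. We fix the notation
\[
\frac1m=\frac12-\frac1{q_1},\quad\frac1{m'}=\frac12+\frac1{q_1},\quad\theta=\frac{1-a_2}2,\quad\bar p=\frac4{1-a_1},\quad k(t)=(t\wedge1)^{-\max(a_1,a_2+\theta)}e^{-\lambda t}.
\]
The norm $|g|_\theta=|(-A_2)^{\theta/2}g|_H$ defines a space $H^\theta$ that is compactly embedded in $H$. Writing $(-A_2)^{-\theta/2}=c\int_0^\infty t^{\theta/2-1}S_2(t)dt$ shows that $H^\theta\subset L^p$ if $d(\frac12-\frac1p)<\theta$.

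\begin{lemma}\label{L:kernel}
For $t>0$, $g\in H$ and $u\in U$,
\begin{gather}
\|S_1(t)gQ_1\|_{\HS}^2\le Ct^{-a_1}|g|_H^2,\qquad\|(-A_2)^{\theta/2}S_2(t)gQ_2\|_{\HS}^2\le Ck(t)e^{-\lambda t}|g|_H^2,\label{HSb}\\
|S_2(t)g|_\theta+|S_2(t)g|_{L^m}\le Ck(t)|g|_H,\qquad|S_2(t)gQ_2u|_{L^m}\le Ck(t)|g|_H|u|_U.\label{Lmb}
\end{gather}
Moreover $|S_1(t)g|_H\le Ct^{-a_1/2}|g|_{L^{m'}}$ for $g\in L^{m'}$. If $1/p<1-a_1/2$, the map $f\mapsto S_1*f$ is compact from $L^p(0,T;L^{m'})$ to $C([0,T];H)$.
\end{lemma}

\begin{proof}
Let $t\le1$ and let $(f_j)$ be an orthonormal basis of $U$. The Cauchy--Schwarz inequality for the kernel and \eqref{LpLq} from $L^{q_i/2}$ to $L^\infty$ give
\[
\sum_j|S_i(t)(gQ_if_j)(x)|^2=\sup_{|u|_U\le1}|S_i(t)(gQ_iu)(x)|^2\le Ct^{-a_i}S_i(t)(g^2)(x).
\]
Integrating in $x$ and using the semigroup property and the spectral theorem, we get \eqref{HSb}. The other bounds follow from \eqref{LpLq}, H\"older's inequality and the spectral theorem. The singularity in the second part of \eqref{Lmb} is $t^{-(a_1+a_2)/2}$.

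The projection of $S_1*f$ on the eigenvalues of $-A_1$ below $\alpha$ is a compact map by the Arzel\`a--Ascoli theorem. The remainder has norm at most $C|t^{-a_1/2}e^{-\alpha t/2}|_{L^{p/(p-1)}(0,T)}$, which tends to zero as $\alpha\to\infty$.
\end{proof}

Given \eqref{HSb}, the usual fixed point argument \cite{DPZ} yields unique mild solutions of \eqref{sys}, of \eqref{frozen} and of the controlled equations below. They are continuous in $H$, with all moments finite on bounded time intervals.

\section{Weak convergence and the main results}\label{S3}

Let $\mathcal P^N_2$ be the set of predictable $U$-valued processes with $\int_0^T|u|_U^2dt\le N$ a.s. Let $(X^{\ve,u},Y^{\ve,u})$ solve \eqref{sys} with $dW$ replaced by $dW+\ve^{-1/2}u\,dt$. We use the variational representation of \cite{BD} in the following form (see the proof of Theorem 4.4 there). For every bounded continuous $h:C([0,T];H)\to\mathbb R$ and $\eta>0$ there is $N$ such that, for all $\ve$,
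\begin{equation}\label{rep}
-\ve\ln\E e^{-h(X^\ve)/\ve}\ge\inf_{u\in\mathcal P_2^N}\E\Big[\frac12\int_0^T|u|_U^2dt+h(X^{\ve,u})\Big]-\eta .
\end{equation}

Write $\|\cdot\|_{\mu}$ for the norm of $L^2(\mu)$ or $L^2(\mu;U)$. For $v\in L^2(\mu^X;U)$ put
\[
\bar b(X)=\int b_1(X,Y)\,\mu^X(dY)\in H,\qquad\sa(X)v=\int\sigma_1(X,Y)Q_1v(Y)\,\mu^X(dY)\in L^{m'} .
\]
The action functional of \cite{HSS}, in the form derived in Section 5.2 there, is
\begin{equation}\label{action}
S(\phi)=\inf_v\frac12\int_0^T\|v(t,\cdot)\|_{\mu^{\phi(t)}}^2dt,\qquad\phi\in C([0,T];H).
\end{equation}
Here $\inf\emptyset=\infty$, and the infimum runs over the measurable $v:[0,T]\times H\to U$ of finite cost for which
\begin{equation}\label{skel}
\phi(t)=S_1(t)X_0+\int_0^tS_1(t-s)\big[\bar b(\phi(s))+\sa(\phi(s))v(s,\cdot)\big]ds,\qquad t\le T.
\end{equation}

\begin{theorem}[Large deviation principle]\label{T:LDP}
Assume Hypotheses \ref{H1}--\ref{H4} and let $X_0,Y_0\in H$. Then $S$ has compact level sets, and for every bounded continuous $h$,
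\[
\lim_{\ve\downarrow0}-\ve\ln\E e^{-h(X^\ve)/\ve}=\inf_\phi\,[S(\phi)+h(\phi)] .
\]
Equivalently, $X^\ve$ satisfies the LDP in $C([0,T];H)$ with speed $1/\ve$ and action functional $S$.
\end{theorem}

\begin{theorem}[Optimality]\label{T:sharp}
Let $d\ge1$ and let $D$ have volume one.
\begin{enumerate}
\item[(i)] For all admissible $q_1,\zeta_b,\zeta_\sigma,\nu$ there is a system that satisfies Hypotheses \ref{H1}, \ref{H2} and \ref{H4}(a) with these exponents and has the following property. For a function $\delta(\ve)\to0$, the conclusion of Theorem \ref{T:LDP} holds if and only if Hypothesis \ref{H3} holds.
\item[(ii)] For every prescribed value $\fL>1$ there is a system that satisfies Hypotheses \ref{H1} and \ref{H2} with $\zeta_b=\zeta_\sigma=\nu=0$ and $L_b=0$, for which the conclusion of Theorem \ref{T:LDP} fails for every choice of $\delta(\ve)$.
\end{enumerate}
\end{theorem}

We shall work with a dual form of $S$, a device familiar from \cite{DG}. A \emph{test function} is a $C^1$ map $\varphi$ from $[0,T]$ into the span of finitely many eigenfunctions of $A_1$. For $g\in L^m$ let
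\[
\sG_g(X,Y)=Q_1^*(\sigma_1(X,Y)g)\in U.
\]
By H\"older's inequality, $|\sG_g(0,0)|_U$ and the Lipschitz constant of $\sG_g$ on $H\times H$ are at most $C|g|_{L^m}$. Define
\begin{align*}
\mathcal R_\varphi(\phi)&=\langle\phi(T),\varphi(T)\rangle-\langle X_0,\varphi(0)\rangle-\int_0^T\big[\langle\phi,\dot\varphi+A_1\varphi\rangle+\langle\bar b(\phi),\varphi\rangle\big]dt,\\
J_\varphi(\phi)&=\mathcal R_\varphi(\phi)-\frac12\int_0^T\|\sG_{\varphi(t)}(\phi(t),\cdot)\|^2_{\mu^{\phi(t)}}dt .
\end{align*}
Let $\pi$ be the radial projection of $H$ onto the ball of radius $R$. The \emph{truncated} system, and its functionals $S,\mathcal R_\varphi,J_\varphi$, are obtained by replacing $X$ with $\pi X$ in $b_i$, $\sigma_i$ and $\mu^X$.

In the next two statements we assume Hypotheses \ref{H1} and \ref{H2} and the uniqueness of $\mu^X$.

\begin{lemma}\label{L:action}
The infimum in \eqref{action} is attained when it is finite. Each $J_\varphi$ is continuous, and $S=\sup_jJ_{\varphi_j}$ for a sequence of test functions with $\varphi_1=0$. The set $\{S\le N\}$ is compact and lies in a ball of radius $R_0(N)$. The same is true for the truncated system, with $R_0(N)$ independent of $R$.
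\end{lemma}

The proof, in Section \ref{S:level}, is independent of the rest of Sections \ref{S4} and \ref{S5}.

\begin{theorem}[Averaging for the controlled system]\label{T:avg}
Assume also Hypothesis \ref{H3}. Let $\ve\downarrow0$ along a sequence and let $u=u^\ve\in\mathcal P_2^N$, on stochastic bases that may depend on $\ve$. Write $(X,Y)=(X^{\ve,u},Y^{\ve,u})$. Then the laws of $X$ are tight in $C([0,T];H)$. Moreover there are random sets $E\subset[0,T]$ of measure at most $C\delta^2/\ve$ such that, in probability,
\begin{gather}
\int_{E^c}F(t,X(t),Y(t))\,dt-\int_0^T\!\!\int F(t,X(t),y)\,\mu^{X(t)}(dy)\,dt\to0,\label{avg1}\\
\mathcal R_\varphi(X)-\int_{E^c}\langle\sG_{\varphi(t)}(X(t),Y(t)),u(t)\rangle_U\,dt\to0.\label{avg2}
\end{gather}
Here $E^c=[0,T]\setminus E$, $\varphi$ is any test function, and $F:[0,T]\times H\times H\to\mathbb R$ is any continuous function of at most quadratic growth.
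\end{theorem}

Combining \eqref{avg2}, the inequality $\langle\sG,u\rangle_U\le\frac12|\sG|_U^2+\frac12|u|_U^2$ and \eqref{avg1}, we obtain
\begin{equation}\label{avg3}
\Big(J_\varphi(X^{\ve,u})-\frac12\int_0^T|u|_U^2dt\Big)^+\to0\quad\text{in probability.}
\end{equation}

\section{The limit of the controlled system -- Proof of Theorem \ref{T:avg}}\label{S4}

Until the last paragraph of this section, $(X,Y)$ denotes the solution of the truncated controlled system. Constants may depend on $R$ and $N$.

\subsection{Step 1: A priori bounds for the fast process}

Throughout Steps 1 and 2 we fix $c\in(0,\lambda/4]$ with $\vartheta:=\ell/(\lambda-c)<1$.

\begin{lemma}\label{L:conv}
Let $g$ be a predictable $H$-valued process.
\begin{enumerate}
\item[(i)] Let $n\ge1$ be continuous and adapted, with $e^{cs}n(s)$ nondecreasing. Then for $p\ge2$ and $\tau\ge0$,
\[
\Big\|\frac1{n(\tau)}\Big|\int_0^\tau S_2(\tau-s)g(s)Q_2dW\Big|_\theta\Big\|_p\le C_p\sup_{s\le\tau}\Big\|\frac{g(s)}{n(s)}\Big\|_p .
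\]
\item[(ii)] Let $[g]_p$ be the norm of $g$ in $L^p(\Omega\times[0,T];H)$. Then for every $\varrho\in(0,1]$,
\[
\Big\|\sup_{t\le T}\Big|\int_0^tS_1(t-s)g(s)Q_1dW\Big|_H\Big\|_2\le C\big(\varrho^{-a_1}[g]_2+\varrho^{1-a_1-2/\bar p}[g]_{\bar p}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We integrate by parts, as in Kronecker's lemma. Put $\tilde n(s)=e^{-c(\tau-s)}n(s)$ and $\mathcal M(t)=\int_0^t\tilde n(s)^{-1}S_2(\tau-s)g(s)Q_2dW$ for $t\le\tau$. The convolution equals $\tilde n(\tau)\mathcal M(\tau)-\int_0^\tau\mathcal M\,d\tilde n$. Since $\tilde n$ is nondecreasing, its norm is at most $2n(\tau)\sup_t|\mathcal M(t)|_\theta$. Now apply the Burkholder--Davis--Gundy (BDG) inequality and \eqref{HSb}.

(ii) Let $\Pi$ be the spectral projection of $-A_1$ on $[0,\varrho^{-2}]$. Then
\[
\|\Pi gQ_1\|_\HS\le e\|S_1(\varrho^2)gQ_1\|_\HS\le C\varrho^{-a_1}|g|_H .
\]
The maximal inequality for contraction semigroups \cite{DPZ} bounds the $\Pi$-component by the first term.

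For the other component take $1/\bar p<\alpha<(1-a_1)/2$. By the factorization formula it equals $c_\alpha\int_0^t(t-s)^{\alpha-1}S_1(t-s)V(s)ds$, where
\[
V(t)=\int_0^t(t-s)^{-\alpha}(I-\Pi)S_1(t-s)g(s)Q_1dW .
\]
We have $\|(I-\Pi)S_1(t)\|\le e^{-t/\varrho^2}$. Hence H\"older's inequality bounds the supremum by $C\varrho^{2\alpha-2/\bar p}|V|_{L^{\bar p}(0,T;H)}$, and the BDG and Young inequalities give $[V]_{\bar p}\le C\varrho^{1-a_1-2\alpha}[g]_{\bar p}$.
\end{proof}

Pass to the fast time $\tau=t/\delta^2\le T/\delta^2$, and set $y(\tau)=Y(t)$, $w(\tau)=\delta\ve^{-1/2}u(t)$ and $\sigma(\tau)=\sigma_2(\pi X(t),Y(t))$. Then
\[
\int|w|_U^2d\tau\le N/\ve,\qquad y(\tau)=S_2(\tau)Y_0+\Psi(\tau)+Z(\tau)+\Gamma(\tau).
\]
Here $\Psi=S_2*b_2$, $Z=S_2*(\sigma Q_2w)$, and $\Gamma$ is the stochastic convolution of $\sigma Q_2$ with the rescaled Wiener process. By truncation, $|b_2|_H\le C+\ell|y|_H$ and $|\sigma|_H\le C(1+|y|_H^\nu)$.

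For $\nu<1$ define
\[
M=\ve^{-\frac1{2(1-\nu)}},\qquad K(\tau)=\Big(1+\int_0^\tau e^{-2c(1-\nu)(\tau-s)}|w(s)|_U^2ds\Big)^{\frac1{2(1-\nu)}} .
\]
Then $e^{c\tau}K(\tau)$ is nondecreasing and $\int(K^{2(1-\nu)}-1)d\tau\le CM^{2(1-\nu)}$. We also have $1\le K\le CM$, and therefore
\begin{equation}\label{Kint}
\int_{\{K>2\}}K^p\,d\tau\le C_pM^p\qquad\text{for }p\ge2(1-\nu).
\end{equation}

\begin{lemma}\label{L:fast}
Let $\nu<1$. There is a predictable process $\Theta\ge2$, with $\sup_{\ve,\tau}\|\Theta(\tau)\|_p<\infty$ for every $p<\infty$, such that
\begin{gather*}
|y|_H+|\Psi+Z|_\theta\le C(K+\Theta),\qquad|\Gamma|_\theta\le K^\nu\Theta,\\
|\Psi+Z|_{L^m}\le C(K+\Theta)+C(K+\Theta)^\nu(k*|w|_U^2)^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
For $\Lambda\ge1$ to be chosen, let $\Xi=(|y|_H-\Lambda K)^+$ and $\Xi_1=(k*\Xi^2)^{1/2}$. Until $\Lambda$ is chosen, constants do not depend on it. Since $K(s)\le e^{c(\tau-s)}K(\tau)$ for $s\le\tau$,
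\begin{equation}\label{f1}
|\Psi|_H\le C+\vartheta\Lambda K+\ell\,e^{-\lambda\cdot}*\Xi,\qquad(k*|\sigma|_H^2)^{1/2}\le C\big((\Lambda K)^\nu+\Xi_1^\nu\big).
\end{equation}
By \eqref{HSb} and the Cauchy--Schwarz and Young inequalities, for any $\eta>0$,
\begin{equation}\label{f2}
|Z|_H+|Z|_\theta\le CK^{1-\nu}(k*|\sigma|_H^2)^{1/2}\le(C\Lambda^\nu+C_\eta)K+\eta\,\Xi_1 .
\end{equation}

Split $\Gamma=\Gamma'+\Gamma''$ by inserting the indicator of $\{|y|_H\le2\Lambda K\}$, and that of its complement, into the integrand. On the first set $|\sigma|_H\le C(\Lambda K)^\nu$, and on the second $|\sigma|_H\le C\Xi^\nu$. Put $\Xi_2=|\Gamma'|_\theta/K^\nu$ and $\fm=\sup_\tau\|\Xi(\tau)\|_p$ with $p\ge2$. The latter is finite for fixed $\ve$. Lemma \ref{L:conv}(i), with $n=K^\nu$ and with $n=1$, gives
\[
\|\Xi_2(\tau)\|_{p_1}\le C_{p_1}\Lambda^\nu\quad\text{for all }p_1<\infty,\qquad\||\Gamma''(\tau)|_\theta\|_p\le C_p\fm^\nu .
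\]
By Young's inequality, $|\Gamma'|_H\le K+C\Xi_2^{1/(1-\nu)}$. Adding the estimates, we get
\[
|y|_H\le(\vartheta\Lambda+C\Lambda^\nu+C_\eta)K+\ell\,e^{-\lambda\cdot}*\Xi+\eta\,\Xi_1+|\Gamma''|_H+C\Xi_2^{1/(1-\nu)} .
\]
Choose $\eta$ so that $\vartheta':=\ell/\lambda+\eta|k|_{L^1}^{1/2}<1$. Then choose $\Lambda$ so large that the coefficient of $K$ is at most $\Lambda$. Now $\Xi$ is bounded by the last four terms, so $\fm\le\vartheta'\fm+C_p\fm^\nu+C_p$. Hence $\fm\le C_p$.

Take $\Theta=2+\Xi+\Xi_1+\Xi_2+|\Gamma''|_\theta$. By \eqref{Lmb},
\[
|\Psi|_\theta+|\Psi|_{L^m}\le C(K+\Xi_1),\qquad|Z|_{L^m}\le C(k*|\sigma|_H^2)^{1/2}(k*|w|_U^2)^{1/2}.
\]
Together with \eqref{f1} and \eqref{f2}, this proves the lemma.
\end{proof}

\subsection{Step 2: Removal of the excursions and tightness}

In this step $b_1$ and $\sigma_1$ are evaluated at $(\pi X(t),Y(t))$, and $\xi=b_1+\sigma_1Q_1u$. Functions of $\tau$ are also regarded as functions of $t=\delta^2\tau$.

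\begin{proposition}\label{P:exc}
There are predictable sets $E\subset[0,T]$ with $|E|\le C\delta^2/\ve$ such that
\begin{gather}
\sup_{\ve,t}\E\big[\1_{E^c}(t)\,|Y(t)-S_2(t/\delta^2)Y_0|_\theta^{\bar p}\big]<\infty,\label{offE}\\
\sup_{t\le T}\big|X(t)-S_1(t)X_0-S_1*(\1_{E^c}\xi)(t)\big|_H\to0\quad\text{in probability.}\label{rem}
\end{gather}
\end{proposition}

\begin{proof}
Once \eqref{offE} is known, the part of the slow noise term coming from $E^c$ is $O(\sqrt\ve)$, by Lemma \ref{L:conv}(ii) with $\varrho=1$. For \eqref{rem} it then suffices to show that the drift, control and noise terms coming from $E$ vanish uniformly in time.

\emph{The case $\nu<1$.} Write $\zeta=\zeta_\sigma$ and $\gamma=\zeta+\nu-1$. Hypothesis \ref{H3} says exactly that
\[
\delta^2M^r\to0,\qquad r:=\max\{2(1-\nu),\ \zeta_b,\ 2\zeta,\ 2\gamma/(1-a_1)\}.
\]
Choose $\tilde m\in(2,m)$ with $H^\theta\subset L^{\tilde m}$, and let $\tilde a=d(\frac1{\tilde m}-\frac1m)\in(0,a_1)$. Choose $p_0$ with $2/(1-\tilde a)<p_0<2/(1-a_1)$. Then $\gamma p_0<r$, so $(\gamma+\eta)p_0\le r$ for some $\eta\in(0,1]$. We set
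\[
E=\{K^\eta>\Theta\}.
\]
Off $E$ we have $K\le\Theta^{1/\eta}$, so Lemma \ref{L:fast} gives \eqref{offE}. On $E$ we have $2\le\Theta<K$ and $|Y|_H\le CK$. By \eqref{Kint},
\begin{equation}\label{onE}
|E|\le C\delta^2/\ve,\qquad\int_EK^rdt\le C\delta^2M^r\to0 .
\end{equation}

The drift term is at most $C\int_EK^{\zeta_b}dt$, which tends to zero.

For the control term we use the pointwise inequality $|y|^\zeta\le K^\zeta+K^{\zeta-1}|y|$. It gives $|\sigma_1|\le C(g_0+g_1+g_2)$ on $D$, with
\[
g_0=1+|\pi X|+|S_2(\tau)Y_0|,\qquad g_1=K^\zeta+K^{\zeta-1}|\Psi+Z|,\qquad g_2=K^{\zeta-1}|\Gamma| .
\]
On $E$, Lemma \ref{L:fast} yields
\[
|g_0|_H\le C,\qquad|g_1|_{L^m}\le CK^\zeta+CK^\gamma(k*|w|_U^2)^{1/2},\qquad|g_2|_{L^{\tilde m}}\le CK^{\gamma+\eta}.
\]
By positivity of $S_1$, \eqref{LpLq} and the Cauchy--Schwarz inequality, $|S_1*(\1_E\sigma_1Q_1u)(t)|_H^2$ is at most
\[
CN\int_{E\cap[0,t]}\Big[(t-s)^{-a_1}+K^{2\zeta}+K^{2\gamma}\,(k*|w|_U^2)+(t-s)^{-\tilde a}K^{2(\gamma+\eta)}\Big]ds .
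\]
The first summand contributes at most $C|E|^{1-a_1}$, and the second at most $C\int_EK^rds$. The third contributes at most $CM^{2\gamma^+}\delta^2/\ve\le C\delta^2M^r$. By H\"older's inequality with exponent $p_0/2$, the fourth contributes at most $C(\int_EK^rds)^{2/p_0}$. All four tend to zero by \eqref{onE}.

For the noise term apply Lemma \ref{L:conv}(ii) to $g=\sqrt\ve\,\1_E\sigma_1$, which satisfies $|g|_H\le CM^{\nu-1}K^\zeta\1_E$. If $\gamma\le0$, then $|g|_H\le C\1_E$, and we take $\varrho=1$. If $\gamma>0$, then $\zeta>1-\nu$, and \eqref{Kint} gives $[g]_p\le C_pM^\gamma\delta^{2/p}$ for all $p\ge2$. With $\varrho=\delta$ we obtain the bound
\[
CM^\gamma\delta^{1-a_1}\le C(\delta^2M^r)^{(1-a_1)/2}\to0 .
\]

\emph{The case $\nu=1$.} Here we use instead
\[
K(\tau)=\sup_{s\le\tau}\exp\int_s^\tau(|w|_U^2-c),\qquad E=\{K>1\}.
\]
Then $1\le K\le e^{N/\ve}$. The nonnegative function $\ln K$ is absolutely continuous, with derivative $(|w|_U^2-c)\1_{\{K>1\}}$ a.e. Integrating it gives $|E|\le N\delta^2/(c\ve)$ in slow time. For $s\le\tau$,
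\[
K(s)\le K(\tau)\,e^{c(\tau-s)}e^{-\int_s^\tau|w|_U^2},\qquad\int_0^\tau|w(s)|_U^2\,e^{-2\int_s^\tau|w|_U^2}ds\le\frac12 .
\]
Hence \eqref{HSb} gives $|Z|_\theta/K\le C'(k*|\sigma/K|_H^2)^{1/2}$, where $C'$ denotes constants that depend only on the data of Hypothesis \ref{H1}. Apply Lemma \ref{L:conv}(i) to $\Gamma$ with $n=K$. For $\fm=\sup_\tau\|y/K\|_{2\bar p}$ we get
\[
\fm\le C+(\vartheta+C'\ell')\fm .
\]
So $\fm\le C$ if $\ell_0$ is small. The same estimates and \eqref{Lmb} then bound $|\Psi+Z+\Gamma|_\theta/K$ in $L^{2\bar p}(\Omega)$, which gives \eqref{offE}. Next,
\[
\E\int_E(|b_1|_H+|\sigma_1|_H)^{\bar p}dt\le C\big(\delta^2\ve^{-1}e^{2\bar pN/\ve}\big)^{1/2}
\]
by the Cauchy--Schwarz inequality. If $\zeta_b=\zeta_\sigma=0$, the left side is also at most $C\delta^2/\ve$. In both situations it tends to zero by Hypothesis \ref{H3}. As $\bar p>2/(1-a_1)$, the three terms vanish by H\"older's inequality and Lemma \ref{L:conv}(ii) with $\varrho=1$.
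\end{proof}

We have $|\xi|_{L^{m'}}\le C(1+|Y|_H)(1+|u|_U)$. By \eqref{offE}, $\1_{E^c}\xi$ is bounded in $L^p(\Omega\times[0,T];L^{m'})$, where $1/p=1/2+1/\bar p<1-a_1/2$. Lemma \ref{L:kernel} and \eqref{rem} show that the laws of $X$ are tight.

\subsection{Step 3: Proof of \eqref{avg1} and \eqref{avg2}}

Let $\mathrm P^\ve$ be the image of Lebesgue measure on $[0,T]$ under $t\mapsto(t,Y(t))$. The orbit $\{S_2(\tau)Y_0:\tau\ge0\}$ is relatively compact and $|E|\to0$. So \eqref{offE} shows that the mean measures $\E\mathrm P^\ve$ are tight, and hence so are the laws of $(X,\mathrm P^\ve)$. Let $(\bar X,\mathrm P)$ be a limit point, and write $\mathrm P=\mathrm P_t(dy)dt$. We claim that almost surely $\mathrm P_t=\mu^{\pi\bar X(t)}$ for a.e.\ $t$.

Fix $\tau_0>0$ and a bounded Lipschitz $f:H\to\mathbb R$. For $t'=t+\tau_0\delta^2\le T$ put
\[
D_t=f(Y(t'))-P^{\pi X(t)}_{\tau_0}f(Y(t)).
\]
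For $\eta\in(0,1)$, let $\varsigma$ be the first time $s\ge t$ at which $|X(s)-X(t)|_H\ge\eta$ or $\ve^{-1}\int_t^s|u|_U^2\ge\eta^2$. Then $\int\PP(\varsigma\le t')dt\to0$, because $X$ is tight and
\[
\int\ve^{-1}\int_t^{t'}|u|_U^2\,ds\,dt\le N\tau_0\delta^2/\ve\to0 .
\]
Compare two solutions of the fast equation on $[t,t']$, both started at $Y(t)$. In the first, $X$ is stopped and $u$ is switched off at time $\varsigma$; it equals $Y$ if $\varsigma>t'$. In the second, $X$ is frozen at $X(t)$ and $u=0$. By \eqref{HSb} and Gronwall's lemma in fast time, their mean square distance at $t'$, given $\mathcal F_t$, is at most $C\eta^2(1+|Y(t)|_H)^2$. Thus
\[
|\E[D_t|\mathcal F_t]|\le C\,\PP(\varsigma\le t'|\mathcal F_t)+C\min\{1,\eta(1+|Y(t)|_H)\}.
\]
Letting $\ve\to0$ and then $\eta\to0$ gives $\int\E|\E[D_t|\mathcal F_t]|dt\to0$. Since $D_t$ is bounded and $\mathcal F_{t'}$-measurable, for $g\in C([0,T])$ we get
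\[
\E\Big(\int g(t)D_t\,dt\Big)^2\le C\delta^2+C\int\E|\E[D_t|\mathcal F_t]|\,dt\to0 .
\]
Replacing $f(Y(t'))$ by $f(Y(t))$ changes $\int gD_t\,dt$ by $o(1)$. The function $P^X_{\tau_0}f(y)$ is bounded and Lipschitz in $(X,y)$ by Lemma \ref{L:frozen}. We may therefore pass to the limit:
\[
\int_0^Tg(t)\int\big(P^{\pi\bar X(t)}_{\tau_0}f-f\big)\,d\mathrm P_t\,dt=0\quad\text{a.s.}
\]
Let $f$ and $g$ run through countable determining families, and $\tau_0$ through the positive rationals. Then $\mathrm P_t$ is invariant for $P^{\pi\bar X(t)}$ for a.e.\ $t$, and uniqueness proves the claim.

For bounded $F$, the expression in \eqref{avg1} with $[0,T]$ in place of $E^c$ is a continuous function of $(X,\mathrm P^\ve)$. It vanishes at every limit point, and $|E|\to0$. This proves \eqref{avg1} for bounded $F$. The extension to quadratic growth follows from \eqref{offE} and \eqref{mumom}, since $\bar p>2$. Next, test the equation satisfied by $S_1(\cdot)X_0+S_1*(\1_{E^c}\xi)$ against $\varphi$. Then \eqref{rem}, and \eqref{avg1} with $F=\langle b_1,\varphi\rangle$, give \eqref{avg2}. The theorem is now proved for the truncated system.

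It remains to remove the truncation. By \eqref{avg3} and Lemma \ref{L:action}, every limit point $\bar X$ has truncated action at most $N/2$, so $\sup_t|\bar X(t)|_H\le R_0(N)$ a.s. Take $R>R_0(N)$. With probability tending to one, $X$ stays inside the ball of radius $R$. On that event the truncated and the original solutions coincide, by pathwise uniqueness. \qed

\section{The Laplace principle -- Proof of Theorem \ref{T:LDP}}\label{S5}

\subsection{The upper bound}

Fix $\eta>0$ and choose $u^\ve\in\mathcal P_2^N$ within $\eta$ of the infimum in \eqref{rep}. Every sequence $\ve\downarrow0$ has a subsequence along which $X^{\ve,u^\ve}$ converges in law to some $\bar X$. Along it, \eqref{avg3} gives, for each $n$,
\[
\liminf\big(-\ve\ln\E e^{-h(X^\ve)/\ve}\big)+2\eta\ge\E\Big[n\wedge\max_{j\le n}J_{\varphi_j}(\bar X)+h(\bar X)\Big].
\]
As $n\to\infty$ the right side increases to $\E[S(\bar X)+h(\bar X)]\ge\inf(S+h)$. Since $\eta$ is arbitrary, this proves the Laplace upper bound.

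\subsection{The lower bound}

A \emph{feedback} is a bounded continuous map $V:[0,T]\times H\times H\to U$. A \emph{$V$-path} is a solution $\phi$ of \eqref{skel} with $v(t,Y)=V(t,\phi(t),Y)$. Its cost is
\[
\mathcal C_V(\phi)=\frac12\int_0^T\|V(t,\phi(t),\cdot)\|^2_{\mu^{\phi(t)}}dt .
\]
We do not need $V$-paths to be unique. The lower bound follows at once from the next two statements.

\begin{lemma}
For every feedback $V$,
\[
\limsup_{\ve\downarrow0}\big(-\ve\ln\E e^{-h(X^\ve)/\ve}\big)\le\sup\{\mathcal C_V(\phi)+h(\phi):\phi\text{ is a $V$-path}\}.
\]
\end{lemma}

\begin{proof}
Let $u(t)=V(t,X^\ve(t),Y^\ve(t))$. By Girsanov's theorem, $W-\ve^{-1/2}\int_0^\cdot u$ is a Wiener process under an equivalent measure $\PP^\ve$. Under $\PP^\ve$ the pair $(X^\ve,Y^\ve)$ solves the system controlled by $u$. Jensen's inequality gives
\[
-\ve\ln\E e^{-h(X^\ve)/\ve}\le\E^\ve\Big[\frac12\int_0^T|u|_U^2dt+h(X^\ve)\Big].
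\]
Apply Theorem \ref{T:avg}, with $F=\langle\sG_\varphi,V\rangle_U$ and with $F=|V|_U^2$. Every limit point $\bar X$ satisfies the weak form \eqref{weak} of \eqref{skel}, and so is a.s.\ a $V$-path. Along the corresponding subsequence the right side converges to $\E[\mathcal C_V(\bar X)+h(\bar X)]$.
\end{proof}

\begin{proposition}\label{P:track}
Let $S(\psi)<\infty$ and $\eta_0>0$. There is a feedback $V$ such that every $V$-path $\phi$ satisfies $\sup_t|\phi(t)-\psi(t)|_H\le\eta_0$ and $\mathcal C_V(\phi)\le S(\psi)+\eta_0$.
\end{proposition}

In the proof, $v_0$ is a minimizer in \eqref{action} for $\psi$, and $R=1+\sup_t|\psi(t)|_H$.

\subsubsection{Proof of Proposition \ref{P:track} in cases (a), (b) and (c)}

Let $\omega(z)=z\sqrt{\ln(e+1/z)}$ and $\omega(0)=0$. This function is increasing.

\begin{lemma}\label{L:gronwall}
Let $T'\le T$, and let $g\ge0$ with $|g|_{L^2(0,T)}\le C_0$. Suppose that a continuous $f\ge0$ satisfies
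\[
f(t)\le\eta+\int_0^t(t-s)^{-a_1/2}g(s)\,\omega(f(s))\,ds,\qquad t\le T'.
\]
Then $\sup f\le\epsilon(\eta)$, where $\epsilon$ depends only on $a_1,T,C_0$, and $\epsilon(\eta)\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
For $n\ge2$ we have $\omega(z)\le\sqrt{2n}\,(z+e^{-n})$. So $\tilde f=f+e^{-n}$ satisfies the linear inequality with free term $\eta+e^{-n}$ and kernel $\sqrt{2n}\,(t-s)^{-a_1/2}g(s)$.

Divide $[0,T']$ into at most $2j$ intervals, each of length at most $T/j$ and each carrying at most $C_0^2/j$ of $\int g^2$. The integral of the kernel over one interval is at most $C\sqrt n\,j^{-(2-a_1)/2}$. This is at most $1/2$ for some $j\le Cn^{1/(2-a_1)}$. The integral over the whole past is at most $C\sqrt n$. Hence the bound on $\tilde f$ grows by a factor of at most $C\sqrt n$ from one interval to the next, and
\[
\sup f\le(\eta+e^{-n})(C\sqrt n)^{2j}=(\eta+e^{-n})e^{o(n)},
\]
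because $a_1<1$. Let $\eta\to0$ and then $n\to\infty$.
\end{proof}

\begin{lemma}\label{L:transfer}
Let $|X|_H,|X'|_H\le R$ and $v\in L^2(\mu^{X'};U)$. There is $\tilde v\in L^2(\mu^X;U)$ with $\|\tilde v\|_{\mu^X}\le\|v\|_{\mu^{X'}}$ and
\[
|\bar b(X)+\sa(X)\tilde v-\bar b(X')-\sa(X')v|_{L^{m'}}\le C_R(1+\|v\|_{\mu^{X'}})\,\omega(|X-X'|_H).
\]
\end{lemma}

\begin{proof}
In case (c) take the constant $\tilde v=\int v\,d\mu^{X'}$, and note that $\bar b$ is Lipschitz by Lemma \ref{L:L1}.

In cases (a) and (b) put $z=|X-X'|_H$ and $\beta=\|v\|_{\mu^{X'}}$. Proposition \ref{P:mod} and the identity $2\int Fd\mu=\|F+1\|_\mu^2-\|F\|_\mu^2-1$, applied to $F=\langle b_1(X,\cdot),g\rangle$ with $|g|_H\le1$, give $|\bar b(X)-\bar b(X')|_H\le C\omega(z)$. Now let $|g|_{L^m}\le1$, and apply Proposition \ref{P:mod} to $F=|\sG_g(X,\cdot)|_U$. We find
\[
\langle\sa(X')v,g\rangle\le\beta\|\sG_g(X',\cdot)\|_{\mu^{X'}}\le\beta\|\sG_g(X,\cdot)\|_{\mu^X}+C\beta\omega(z).
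\]
The first term on the right is the support function, at $g$, of the weakly compact convex set $\{\sa(X)\tilde v:\|\tilde v\|_{\mu^X}\le\beta\}\subset L^{m'}$. By the Hahn--Banach theorem, this set contains a point within $C\beta\omega(z)$ of $\sa(X')v$.
\end{proof}

We now construct $V$. Let $\eta>0$ be small. Choose a bounded continuous $v:[0,T]\times H\to U$ within $\eta$ of $v_0$ in $L^2(\mu^{\psi(t)}(dY)dt;U)$. The function $\beta(t)=\|v(t,\cdot)\|_{\mu^{\psi(t)}}$ is continuous, and
\begin{equation}\label{cost}
\frac12\int_0^T(\beta+\eta)^2dt\le S(\psi)+C\eta\le S(\psi)+1 .
\end{equation}
Let $\mathcal K$ be the set of all $(t,\phi(t))$ with $S(\phi)\le S(\psi)+1$ and $|\phi(t)-\psi(t)|_H\le1$. It is compact by Lemma \ref{L:action}. For a bounded continuous $\tilde v:H\to U$ consider the inequalities
\begin{gather}
\|\tilde v\|_{\mu^X}<\beta(t)+\eta,\label{t1}\\
|\bar b(X)+\sa(X)\tilde v-\bar b(\psi(t))-\sa(\psi(t))v(t,\cdot)|_{L^{m'}}<C_R(1+\beta(t))\,\omega(|X-\psi(t)|_H)+\eta .\label{t2}
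\end{gather}
They are convex in $\tilde v$, and they are open conditions on $(t,X)$ by Lemma \ref{L:frozen}. By Lemma \ref{L:transfer} and density they have a solution at every point of $\mathcal K$.

Cover $\mathcal K$ by finitely many open sets $O_j$, on each of which a single $\tilde v_j$ is a solution. Take continuous functions $\chi_j\ge0$, vanishing outside $O_j$, with $\sum\chi_j\le1$ everywhere and $\sum\chi_j=1$ on $\mathcal K$. Define
\[
V(t,X,Y)=\sum_j\chi_j(t,X)\,\tilde v_j(Y).
\]
Then $V(t,X,\cdot)$ satisfies \eqref{t1} everywhere and \eqref{t2} on $\mathcal K$.

Let $\phi$ be a $V$-path. By \eqref{t1} and \eqref{cost}, $S(\phi)\le\mathcal C_V(\phi)\le S(\psi)+C\eta$. So $(t,\phi(t))\in\mathcal K$ until $f=|\phi-\psi|_H$ first reaches $1$. Subtract the equations for $\phi$ and $\psi$. Replacing $v_0$ by $v$ in the equation for $\psi$ causes an error of at most $C\eta$. Up to that time, \eqref{t2} therefore gives
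\[
f(t)\le C\eta+C\int_0^t(t-s)^{-a_1/2}(1+\beta(s))\,\omega(f(s))\,ds .
\]
Both $C$ and $|\beta|_{L^2}$ are bounded independently of $\eta$. By Lemma \ref{L:gronwall}, for small $\eta$ the function $f$ never reaches $1$ and stays below $\eta_0$. \qed

\subsubsection{Proof of Proposition \ref{P:track} in case (d)}

Here we add to the explicit control of \cite{DS,HSS} a term that cancels the averaged drift, which need not be Lipschitz. Let $\bar q(X)=\int\sigma_1(X,Y)^2\mu^X(dY)$. This is a function on $D$ with values in $[c_0,c_1]$, and it depends continuously on $X$ in $H$. Put $z_0(t)=\sa(\psi(t))v_0(t,\cdot)$. The Cauchy--Schwarz inequality at each $x$ gives
\[
\frac12\int_0^T\!\!\int_D\frac{z_0^2}{\bar q(\psi)}\,dx\,dt\le S(\psi).
\]
For $z\in C([0,T];H)$ define
\[
V(t,X,Y)=Q_1^*\Big[\frac{\sigma_1(X,Y)}{\bar q(X)}\big(z(t)+\bar b(\psi(t))-\bar b(\pi X)\big)\Big].
\]
Until it leaves the ball of radius $R$, any $V$-path equals $\phi=\psi+S_1*(z-z_0)$. Let $z\to z_0$ in $L^2(0,T;H)$. Then $\phi\to\psi$ uniformly, so eventually $\phi$ is the only $V$-path. Its cost is
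\[
\frac12\int_0^T\!\!\int_D\frac{(z+\bar b(\psi)-\bar b(\phi))^2}{\bar q(\phi)}\,dx\,dt,
\]
which converges to $\frac12\int_0^T\int_Dz_0^2/\bar q(\psi)\,dx\,dt$. \qed

\subsection{Duality and compactness of level sets}\label{S:level}

\begin{proof}[Proof of Lemma \ref{L:action}]
Looking at one eigenfunction coordinate at a time shows that \eqref{skel} is equivalent to
\begin{equation}\label{weak}
\mathcal R_\varphi(\phi)=\int_0^T\!\!\int\langle\sG_{\varphi(t)}(\phi(t),Y),v(t,Y)\rangle_U\,\mu^{\phi(t)}(dY)\,dt\quad\text{for all test functions }\varphi .
\end{equation}
Hence $J_\varphi\le S$. Conversely, suppose that $s=\sup_\varphi J_\varphi(\phi)<\infty$. Scaling $\varphi$ gives $|\mathcal R_\varphi(\phi)|\le\sqrt{2s}\,\|\sG_\varphi\|$, with the norm of $L^2(\mu^{\phi(t)}(dY)dt;U)$. The Riesz theorem yields $v$ that satisfies \eqref{weak} and has cost at most $s$. So $S=\sup_\varphi J_\varphi$, and the infimum is attained. Each $J_\varphi$ is continuous by Lemma \ref{L:frozen}. Thus $S$ is lower semicontinuous, and countably many $\varphi$ suffice by separability.

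By \eqref{mumom},
\[
|\bar b(X)+\sa(X)v|_{L^{m'}}\le C(1+|X|_H)(1+\|v\|_{\mu^X}).
\]
If $S(\phi)\le N$, it follows that
\[
|\phi(t)|_H^2\le C+C(1+N)\int_0^t(t-s)^{-a_1}(1+|\phi(s)|_H^2)\,ds .
\]
Gronwall's lemma gives the bound $R_0(N)$, and Lemma \ref{L:kernel} with $p=2$ gives relative compactness. Since $|\pi X|_H\le|X|_H$, the same constants work for the truncated system.
\end{proof}

\section{Optimality and remarks -- Proof of Theorem \ref{T:sharp}}\label{S6}

In all examples $A_1=A_2=\Delta-1$ with Neumann conditions. The eigenvalues of $-A_1$ are $1=\alpha_1<\alpha_2\le\cdots$, with eigenfunctions $e_1=\1,e_2,\dots$ The space $U$ has an orthonormal basis $f_0,f_1,\dots$, and $Q_2u=\langle u,f_0\rangle\1$. We take $X_0=Y_0=0$. Then $k_0(t)=e^{-2t}$ and $\fL=L_b+L_\sigma/\sqrt2$.

\subsection{The separation of scales}

Sufficiency in part (i) is Theorem \ref{T:LDP}. For necessity, let $b_2=0$ and $\sigma_2=\ell'(1+Y^2)^{\nu/2}$ with $\ell'=\min(1,\ell_0)$, so that $\fL<1$. Then $Y^\ve(t)=y(t/\delta^2)\1$, where $dy=-y\,d\tau+\sigma_2(y)d\beta$ for a scalar Brownian motion $\beta$. Let $\Phi(y)=\int_0^y1/\sigma_2$. The process $\chi=\Phi(y)$ solves $d\chi=f(\chi)d\tau+d\beta$, where $|f(\chi)|\le1+|\chi|$, and $f$ is bounded if $\nu=1$.

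Let $\chi_0$ be a Lipschitz path with $\chi_0(0)=0$, and let $n\ge1$. Suppose that $B\ge1$ bounds $|\dot\chi_0|+|f|$ in the tube of radius one around $\chi_0$. Then
\begin{equation}\label{tube}
\PP\Big(\sup_{\tau\le n}|\chi-\chi_0|\le1\Big)\ge e^{-CnB^2}.
\end{equation}
Indeed, change the drift to $\dot\chi_0$ until $\chi$ leaves the tube. Under the new measure the event has probability at least $e^{-Cn}$. The density has second moment at most $e^{nB^2}$, and \eqref{tube} follows from the Cauchy--Schwarz inequality.

Suppose first that Hypothesis \ref{H3} reads $\delta=o(\sqrt\ve)$, and that $\delta^2\ge c\ve$ along a sequence. Take $b_1=\tanh Y$ and $\sigma_1=0$. By symmetry $\bar b=0$, so $S$ is infinite except at the zero path. Use \eqref{tube} with $\chi_0=(\Phi(1)+1)(\tau\wedge1)$ and $n=T/\delta^2$. With probability at least $e^{-C/\ve}$ we have $y\ge1$ on $[1,n]$, and then $|X^\ve(T)|_H\ge c$. This contradicts the LDP upper bound.

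In the remaining cases, assume that Hypothesis \ref{H3} fails, and pass to a sequence along which $\delta\ge c\ve^\kappa$, respectively $\ve\ln(1/\delta)\le C$. We choose the parameters as follows.
\begin{itemize}
\item If $\nu<1$, take $M=\ve^{-1/(2(1-\nu))}$, $n=2$ and $\chi_0=(\Phi(M)+1)(\tau\wedge1)$. Then $B\le C\ve^{-1/2}$.
\item If $\nu=1$, take $M=\delta^{-2/\max(\zeta_b,\zeta_\sigma)}$, $n=\Phi(M)+2\le C\ln(1/\delta)$ and $\chi_0=\tau$. Then $B\le C$.
\end{itemize}
In both cases $t_\ve:=n\delta^2\to0$, and by \eqref{tube} the event $\mathcal A=\{y\ge M\text{ on }[n-1,n]\}$ has probability at least $e^{-C/\ve}$. Moreover, one of the quantities
\[
\delta^2M^{\zeta_b},\qquad\delta^2M^{2\zeta_\sigma},\qquad\ve M^{2\zeta_\sigma}\delta^{2(1-a_1)}
\]
is bounded below, and which one is determined by the exponents alone. We shall show that
\begin{equation}\label{jump}
\PP(|X^\ve(t_\ve)|_H\ge c)\ge e^{-C/\ve}.
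\end{equation}
The closed sets $\{\phi:\sup_{s\le t}|\phi(s)-\phi(0)|_H\ge c\}$ decrease to the empty set as $t\downarrow0$. The infimum over them of a rate function with compact level sets therefore tends to infinity. So \eqref{jump} excludes an LDP at speed $1/\ve$ with any such rate function.

For the first quantity take $b_1=(1+Y^2)^{\zeta_b/2}$ and $\sigma_1=0$. On $\mathcal A$ we have $X^\ve(t_\ve)\ge c\delta^2M^{\zeta_b}$, which gives \eqref{jump}.

For the other two take $b_1=0$, $\sigma_1=(1+Y^2)^{\zeta_\sigma/2}$, $Q_1f_0=0$ and $Q_1f_j=\alpha_j^{-s/2}e_j$ for $j\ge1$, where $s=d/2-a_1$. By the Sobolev embedding, $Q_1$ maps $U$ into $L^{q_1}$. Given $y$, the vector $X^\ve(t_\ve)$ is centered Gaussian. On $\mathcal A$, its $j$th coordinate has variance at least $c\ve M^{2\zeta_\sigma}\delta^2\alpha_j^{-s}$ whenever $\alpha_j\le\delta^{-2}$.

If the second quantity is bounded below, the first coordinate has variance at least $c\ve$. It then exceeds $1$ with conditional probability at least $e^{-C/\ve}$. If the third is bounded below, Weyl's law gives, on $\mathcal A$,
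\[
\E\big[|X^\ve(t_\ve)|_H^2\,\big|\,y\big]\ge c\ve M^{2\zeta_\sigma}\delta^{2+2s-d}=c\ve M^{2\zeta_\sigma}\delta^{2(1-a_1)}\ge c .
\]
The Paley--Zygmund inequality then yields \eqref{jump}. This proves part (i).

\subsection{The stability constant}

Given $\fL>1$, let $L=\sqrt2\,\fL$ and
\[
b_1=b_2=X,\qquad\sigma_1=|Y|\wedge1,\qquad\sigma_2=L(|Y|\wedge1),\qquad Q_1u=\langle u,f_1\rangle\1 .
\]
The solution of \eqref{sys} is identically zero. It therefore suffices to find a nonzero path of finite action.

By Lemma \ref{L:L1} the frozen equation is exponentially mixing. For $X=z\1$ with $0<z\le1$, its invariant measure is that of the scalar diffusion $dy=(z-y)d\tau+L(y\wedge1)d\beta$ on $(0,\infty)$. Let $p=1+2/L^2\in(1,2)$. The invariant density is proportional to
\[
y^{-1-p}e^{(p-1)z(1-1/y)}\quad(0<y\le1),\qquad e^{(p-1)[z(y-1)-(y^2-1)/2]}\quad(y\ge1).
\]
This function has integral at most $Cz^{-p}$, and it is bounded below on $[\frac12,1]$ uniformly in $z$. Hence $\bar q(z):=\int\sigma_1^2\,d\mu^{z\1}\ge cz^p$.

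Let $z(t)=(t/T)^n$ with $n(2-p)>1$. The path $\phi=z(\cdot)\1$ solves \eqref{skel} with $v(t,y\1)=\dot z(t)\sigma_1(y)f_1/\bar q(z(t))$. Therefore
\[
S(\phi)\le\frac12\int_0^T\frac{\dot z^2}{\bar q(z)}\,dt\le C\int_0^Tt^{n(2-p)-2}dt<\infty .
\]
A small ball around $\phi$ has probability zero, so the LDP lower bound fails. This proves part (ii). \qed

\subsection{Remarks}

In the last example all coefficients are Lipschitz, but the effective diffusion coefficient $\sqrt{\bar q}$ is not. The limiting control equation loses uniqueness, as it does for the scalar diffusions with H\"older coefficients in \cite{CDD}. The constant in \cite[Hypothesis 2]{HSS} can be made arbitrarily close to $\fL$ in this example, by letting their $\rho_2$ decrease to $2$. So the threshold $1$ is also optimal for their constant.

Theorem \ref{T:sharp} shows that the conditions are optimal for classes of systems; a particular system may need less. For $\nu=1$ we have not determined the best value of $\ell_0$. Nor do we describe the large deviations when Hypothesis \ref{H3} fails.

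\appendix
\section{Ergodic properties of the frozen fast process}\label{SA}

We assume Hypotheses \ref{H1} and \ref{H2}, and write $z=|X-X'|_H$.

\begin{lemma}\label{L:frozen}
For $p=\bar p$, and for every $p\ge2$ if $\nu<1$,
\begin{equation}\label{frmom}
\|Y^{X,Y}(t)\|_p\le C_p(1+|X|_H+e^{-ct}|Y|_H).
\end{equation}
On bounded time intervals, $\rho=Y^{X,Y}-Y^{X',Y'}$ satisfies
\begin{equation}\label{frlip}
\|\rho(t)\|_2+t^{\theta/2}\||\rho(t)|_\theta\|_2\le C(z+|Y-Y'|_H).
\end{equation}
Invariant measures exist, and each of them satisfies, for the same $p$,
\begin{equation}\label{mumom}
\int|Y|_H^p\,\mu^X(dY)\le C_p(1+|X|_H)^p,\qquad\int|Y|_\theta^2\,\mu^X(dY)\le C(1+|X|_H)^2 .
\end{equation}
If they are unique, then $\int F(t,X,Y)\mu^X(dY)$ is continuous in $(t,X)$ for every continuous Banach-valued $F$ of at most quadratic growth.
\end{lemma}

\begin{proof}
Take $c$ and $\vartheta$ as in Section \ref{S4}. Let $\fm$ be the supremum, over a bounded time interval, of $\|Y^{X,Y}(t)\|_p/(1+|X|_H+e^{-ct}|Y|_H)$. If $|\sigma_2|\le C(1+|X|)+\eta|Y|$, then \eqref{HSb} and the BDG inequality give $\fm\le C+(\vartheta+C_p'\eta)\fm$. The constants do not depend on the interval, and $C_p'$ depends only on $p$ and the data of Hypothesis \ref{H1}. If $\nu<1$, then $\eta$ can be taken arbitrarily small. If $\nu=1$, we take $\eta=\ell_0$ small. This proves \eqref{frmom}.

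Gronwall's lemma and \eqref{HSb} give \eqref{frlip}, and also $\||Y^{X,Y}(1)|_\theta\|_2\le C(1+|X|_H+|Y|_H)$. The Krylov--Bogoliubov theorem gives existence, and invariance gives \eqref{mumom}. If $X_n\to X$, the measures $\mu^{X_n}$ are tight, and by \eqref{frlip} their limit points are invariant for $P^X$. The last assertion follows by uniform integrability.
\end{proof}

The next lemma needs no condition on $L_\sigma$. Comparison arguments have been used to prove mixing for reaction--diffusion equations in \cite{BS,SZZ}; we prove the version needed here.

\begin{lemma}\label{L:L1}
If $L_b<\lambda$, then for all $t\ge0$,
\[
\E|Y^{X,Y}(t)-Y^{X',Y'}(t)|_H\le C(z+e^{-ct}|Y-Y'|_H).
\]
In particular $\mu^X$ is unique, and $|\int Fd\mu^X-\int Fd\mu^{X'}|\le C\,\mathrm{Lip}(F)\,z$ for Lipschitz $F$.
\end{lemma}

\begin{proof}
First let $X=X'$. The difference $\rho$ solves the linear equation
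\[
d\rho=(A_2\rho+g_1\rho)\,dt+g_2\rho\,Q_2dW,
\]
with predictable random fields $|g_1|\le L_b$ and $|g_2|\le L_\sigma$.

This equation preserves positivity. To see this, replace $Q_2$ by $Q^n=S_2(1/n)Q_2$ and $A_2$ by the bounded operator $A^j=j(S_2(1/j)-I)$. Since $Q^n$ maps $U$ into $L^\infty$, the function $\sum_i(Q^nf_i)^2$ is bounded for an orthonormal basis $(f_i)$. Since $S_2$ is a positive contraction, $\langle A^j\rho,\rho^-\rangle\ge0$. It\^o's formula gives $\frac d{dt}\E|\rho^-|_H^2\le C_n\E|\rho^-|_H^2$, so nonnegative data give nonnegative solutions. Let $j\to\infty$ and then $n\to\infty$. The solutions converge in mean square by Gronwall's lemma and dominated convergence. Indeed, $e^{tA^j}\to S_2(t)$ strongly, \eqref{HSb} holds uniformly in $n$, and $\|S_2(t)g(Q^n-Q_2)\|_\HS\to0$ for $g\in H$, as one sees by evaluating the adjoint on the eigenfunctions of $A_2$.

Let $\rho_\pm\ge0$ be the solutions with initial data $\rho(0)^\pm$. Pointwise on $D$,
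\[
\E\rho_\pm(t)\le S_2(t)\rho(0)^\pm+L_b\,(S_2*\E\rho_\pm)(t).
\]
So $|\E\rho_\pm(t)|_H\le e^{-(\lambda-L_b)t}|\rho(0)|_H$. As $|\rho|\le\rho_++\rho_-$, we get $\E|\rho(t)|_{L^1}\le Ce^{-(\lambda-L_b)t}|\rho(0)|_H$.

By compactness of the embedding, $|g|_H\le\eta|g|_\theta+C_\eta|g|_{L^1}$ for every $\eta>0$. By \eqref{frlip} and the Markov property, $\E|\rho(t+1)|_\theta\le C\E|\rho(t)|_H$. Hence
\[
\E|\rho(t+1)|_H\le\tfrac12\E|\rho(t)|_H+Ce^{-(\lambda-L_b)t}|\rho(0)|_H,
\]
which gives exponential decay.

For $X\ne X'$, let $y_j$ start at $Y'$ and use the parameter $X'$ up to time $j$ and $X$ afterwards. By \eqref{frlip} and the first part, $\E|y_{j+1}(t)-y_j(t)|_H\le Ce^{-c(t-j)}z$ for integers $0\le j<t$. Summing over $j$ completes the proof.
\end{proof}

\begin{proposition}\label{P:mod}
In cases (a) and (b) of Hypothesis \ref{H4} the measure $\mu^X$ is unique. If $|X|_H,|X'|_H\le R$ and $F:H\to\mathbb R$ satisfies $|F(0)|+\mathrm{Lip}(F)\le1$, then
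\[
\big|\|F\|_{\mu^X}-\|F\|_{\mu^{X'}}\big|\le C_R\,z\sqrt{\ln(e+1/z)} .
\]
\end{proposition}

\begin{proof}
Put $\mu_t=\mu^{X'}P^X_t$. We prove two facts, with constants depending on $R$.
\begin{enumerate}
\item[(M)] There is a coupling $(y,y')$ of $\mu_t$ and $\mu^X$ with $\E(1\wedge|y-y'|_H)\le Ce^{-ct}$.
\item[(P)] For every $t_0\ge1$ there is $t\in[t_0,2t_0]$ with $\big|\|F\|_{\mu_t}-\|F\|_{\mu^{X'}}\big|\le Cz\sqrt{t_0}$.
\end{enumerate}
Fourth moments are bounded by Lemma \ref{L:frozen}. So (M) and the Cauchy--Schwarz inequality give $\|y-y'\|_2\le Ce^{-ct}$ with a smaller $c$, and hence $|\|F\|_{\mu_t}-\|F\|_{\mu^X}|\le Ce^{-ct}$. The proposition then follows from (P) with $t_0=1+c^{-1}\ln(e+1/z)$.

\smallskip
\emph{Case (a).} Uniqueness and (M) follow from Lemma \ref{L:L1}. We may assume $L_\sigma>0$, since otherwise $\fL<1$ and $L_\sigma$ can be increased slightly. Let $y$ and $y'$ solve \eqref{frozen} with parameters $X$ and $X'$, from a common initial value of law $\mu^{X'}$, and put $\rho=y-y'$. Lemma \ref{L:L1} gives $\E|\rho(t)|_H\le Cz$. Therefore
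\begin{equation}\label{cross}
\E|\sigma_2(X,y)-\sigma_2(X',y')|_H^2\le\E(L_\sigma|\rho|_H+Cz)^2\le L_\sigma^2\big(\E|\rho|_H^2+Cz^2\big).
\end{equation}
Write $\rho=\rho_0+\rho_1$ with $\rho_0=S_2*[b_2(X,y')-b_2(X',y')]$, so that $|\rho_0|_H\le Cz$. From $|\rho|_H^2\le|\rho_1|_H^2+2\langle\rho,\rho_0\rangle$ we get $\E|\rho|_H^2\le\E|\rho_1|_H^2+Cz^2$.

Let $\eta=1/t_0$ and $\mathcal I(\rho)=\eta\int_0^\infty e^{-2\eta t}\E|\rho(t)|_H^2dt$, which is finite by \eqref{frmom}. The It\^o isometry, Young's convolution inequality and \eqref{cross} give
\[
\mathcal I(\rho_1)\le\fL_\eta^2\big(\mathcal I(\rho)+Cz^2\big),\qquad\fL_\eta:=\frac{L_b}\lambda+L_\sigma\Big(\int_0^\infty e^{-2\eta t}k_0(t)\,dt\Big)^{1/2}.
\]
We have $\fL_\eta\le1-c\eta$ for $\eta\le1$. This is clear if $\fL<1$. If $\fL=1$, then $k_0\not\equiv0$ because $L_b<\lambda$, and we use $1-e^{-2\eta t}\ge\eta(1-e^{-2t})$. It follows that $\mathcal I(\rho)\le(1-c\eta)\mathcal I(\rho)+Cz^2$, that is, $\mathcal I(\rho)\le Cz^2t_0$. So $\|\rho(t)\|_2\le Cz\sqrt{t_0}$ for some $t\in[t_0,2t_0]$, which gives (P).

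\smallskip
\emph{Case (b).} Since $\sigma_2$ is bounded, Lemma \ref{L:frozen} holds for all $p$. We use a generalized coupling, following \cite{HMS,BKS}. For $\epsilon>0$ let $T_\epsilon=Q_2Q_2^*(Q_2Q_2^*+\epsilon)^{-1}$ on $H$. Since $Q_2$ has dense range, the contractions $T_\epsilon$ converge strongly to $I$. Hence $\iota_\epsilon:=\|I-T_\epsilon\|_{H^\theta\to H}\to0$.

Let $y'=Y^{X',Y'}$. Let $y$ solve \eqref{frozen} with parameter $X$ and initial value $Y$, but with $dW$ replaced by $dW+w\,dt$, where
\[
w=-\Lambda Q_2^*(Q_2Q_2^*+\epsilon)^{-1}\rho,\qquad\rho=y-y' .
\]
The added drift is locally Lipschitz in the sense of \eqref{HSb} and grows linearly, so $y$ exists for all times. With $\sigma=\sigma_2(X,y)$, this drift equals
\[
-\Lambda c_1\rho+\Lambda(c_1-\sigma)\rho+\Lambda\sigma(I-T_\epsilon)\rho .
\]
Write the equation for $\rho$ in mild form with the semigroup $e^{-\Lambda c_1t}S_2(t)$. Put $n(t)=z+e^{-\lambda t/2}|Y-Y'|_H$. Let $\fm$ and $\fm_\theta$ be the suprema, over a bounded time interval, of $\|\rho(t)\|_8/n(t)$ and $(t\wedge1)^{\theta/2}\||\rho(t)|_\theta\|_8/n(t)$. By \eqref{HSb} and the BDG inequality,
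\[
\fm_\theta\le C_\Lambda(1+\fm),\qquad\fm\le C_\Lambda+\Big(1-\frac{c_0}{c_1}+o(1)\Big)\fm+C_\Lambda\iota_\epsilon\fm_\theta .
\]
Here $o(1)\to0$ as $\Lambda\to\infty$, and the constants do not depend on $\epsilon$ or on the interval. Taking $\Lambda$ large and then $\epsilon$ small, we obtain
\begin{equation}\label{nudge}
\|\rho(t)\|_8+\||w(t)|_U\|_8\le C(z+e^{-\lambda t/2}|Y-Y'|_H),\qquad t\ge0 .
\end{equation}

To prove (M), take $X'=X$ in this construction. The law of $y(t)$ has relative entropy at most $\frac12\E\int_0^\infty|w|_U^2ds\le C_1|Y-Y'|_H^2$ with respect to $P^X_t(Y,\cdot)$. By the Bretagnolle--Huber inequality, the total variation distance between these laws is at most $(1-\exp(-C_1|Y-Y'|_H^2))^{1/2}$. Let $\mathsf d(Y,Y')=1\wedge4\sqrt{C_1}|Y-Y'|_H$, and let $\mathcal W_{\mathsf d}$ be the minimal expectation of $\mathsf d$ over couplings of $P_t^X(Y,\cdot)$ and $P_t^X(Y',\cdot)$. Then
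\[
\mathcal W_{\mathsf d}\le\big(1-e^{-C_1|Y-Y'|_H^2}\big)^{1/2}+Ce^{-\lambda t/2}|Y-Y'|_H .
\]

We conclude by the weak Harris argument of \cite{HMS}. By \eqref{frmom} there is $B$ such that $\E|Y^{X,Y}(t)|_H\le\frac12|Y|_H+B$ for all large $t$. Put $\mathsf v=|Y|_H+|Y'|_H$. For a fixed large $t$ and some $\eta>0$, we have $\mathcal W_{\mathsf d}\le\mathsf d$ always, and $\mathcal W_{\mathsf d}\le(1-\eta)\mathsf d$ when $\mathsf v\le8B$. Let $\tilde{\mathsf d}=\sqrt{\mathsf d(1+\beta\mathsf v)}$. By the Cauchy--Schwarz inequality,
\[
\mathcal W_{\tilde{\mathsf d}}^2\le\mathcal W_{\mathsf d}\,\big(1+\tfrac12\beta\mathsf v+2\beta B\big)\le\max\Big\{(1-\eta)(1+2\beta B),\ \frac{1+6\beta B}{1+8\beta B}\Big\}\,\tilde{\mathsf d}^{\,2}.
\]
For small $\beta>0$ this is a strict contraction. Iterating it gives uniqueness and (M).

To prove (P), take $t=t_0$ and let $Y=Y'$ have law $\mu^{X'}$. We may assume $z\sqrt t\le1$, since the norms in (P) are bounded. By \eqref{nudge}, $\mathcal N=(\int_0^t|w|_U^2ds)^{1/2}$ satisfies $\|\mathcal N\|_8\le Cz\sqrt t$. Let $\hat w$ be $w$ switched off when $\int_0^\cdot|w|_U^2$ reaches $1$. Let $\hat y$ be the corresponding solution, and put
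\[
\mathcal D=\exp\Big(-\int_0^t\langle\hat w,dW\rangle-\frac12\int_0^t|\hat w|_U^2ds\Big).
\]
Under $\mathcal D\,d\PP$ the law of $\hat y(t)$ is $\mu_t$. All moments of $\mathcal D^{\pm1}$ are bounded, and hence so are those of $\hat y(t)$ under $\PP$. The BDG and H\"older inequalities give $\|\mathcal D-1\|_4\le C\|\mathcal N\|_8\le Cz\sqrt t$. With $\hat F=F(\hat y(t))$ we get
\[
\big|\|F\|_{\mu_t}^2-\|\hat F\|_2^2\big|=|\E(\mathcal D-1)\hat F^2|\le\|\mathcal D-1\|_4\|\hat F\|_4\|\hat F\|_2\le Cz\sqrt t\,\|\hat F\|_2 .
\]
Therefore $|\|F\|_{\mu_t}-\|\hat F\|_2|\le Cz\sqrt t$. Finally, $y'(t)$ has law $\mu^{X'}$, and
\[
\|\hat y(t)-y'(t)\|_2\le\|\rho(t)\|_2+C\,\PP(\mathcal N\ge1)^{1/4}\le Cz\sqrt t .
\]
This proves (P).
\end{proof}

\end{document}
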